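# Single-forward-step projective splitting without cocoercivity, continuity or bounded delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone and Eckstein proved that projective splitting converges with one forward step per operator. They require synchronous updates, $1/L$-cocoercive forward operators, and fixed stepsizes satisfying $\rho L\le 2(1-\alpha)$, or backtracking. We show that the exact range for their fixed-stepsize method is $\rho L<2-\alpha$. The same method converges for merely Lipschitz monotone operators, in the exact range $\rho L<\sqrt{\alpha(2-\alpha)}$. We then give a single forward step that needs no line search or stepsize condition and works for every everywhere-defined maximal monotone operator on a Hilbert space, even a set-valued one. Both steps can be run asynchronously, with unbounded delays. We also prove rates that adapt to unknown regularity.

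## 1. Known results and what is new

Let $H_0,\dots,H_n$ be real Hilbert spaces and $G_i:H_0\to H_i$ bounded linear maps, with $H_n=H_0$ and $G_n=I$. We consider the problem
$$0\in\sum_{i=1}^n G_i^*T_iG_iz,\qquad T_i=A_i+B_i,\tag{1}$$
and assume that it has a solution. The operators $A_i,B_i$ are maximal monotone, and $\operatorname{dom}B_i=H_i$. We access $A_i$ through its resolvent $J_{\rho A_i}=(I+\rho A_i)^{-1}$, and $B_i$ only through forward evaluations.

### Best previous results

- **The theorem we improve.** Johnstone and Eckstein [1, Theorem 1] prove weak primal-dual convergence when each $B_i$ is $1/L_i$-cocoercive. They assume $\rho_iL_i\le2(1-\alpha_i)$ or use backtracking. They give no rate and leave asynchronous operation to future work.
- **Asynchronous projective splitting.** Known versions use resolvents [2], two evaluations of each Lipschitz operator [3, 4], or one evaluation of each cocoercive operator [4]. These results, and the recent inexact version [5], assume bounded delays and bounded gaps between activations. The rates in [6, 7] are synchronous, and [6] leaves asynchronous rates open.
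- **One evaluation without cocoercivity.** Forward-reflected-backward splitting [8] converges for Lipschitz operators when $\rho<1/(2L)$, and this bound is sharp [9]. The line-search-free methods [10, 11] need local Lipschitz continuity and require $A$ to be a subdifferential.
- **Continuous operators.** These are handled by line searches [12–15]. In Hilbert space, the latest result [15] needs uniform continuity on weakly compact sets, or stepsizes that stay bounded away from zero.
- **Set-valued operators.** For a single operator, forward evaluations suffice in finite-dimensional bundle methods [16, 17] and in regularized iterations with vanishing stepsizes [18].

### New results

1. Cocoercivity is removed, with no regularity assumption in its place. Each activation still costs one forward evaluation and one resolvent (Theorem 1 and Corollary 2).
2. Convergence holds under total asynchrony, with no bound on delays or on gaps between activations (Theorem 1).
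3. We find the exact stepsize ranges of the unmodified method of [1], for cocoercive and for Lipschitz operators (Theorem 3). For $\alpha=1$ the Lipschitz range is $\rho<1/L$, twice that of [8].
4. We prove pointwise, $O(1/\ell)$ averaged, and linear rates in the asynchronous setting (Theorem 4).

### Ideas used from elsewhere

The error measure and relative-error test below are due to Solodov and Svaiter [19]; see [20] for relative errors in projective splitting. Graph points are combined by the transportation formula of [16]. Aggregation and null steps come from bundle methods, and the averaging in Theorem 4 follows [21]. The step of [1] was already recognized there as one forward-backward iteration toward a resolvent.

We use the following standard facts [22]:

- Products of maximal monotone operators are maximal, and so is a sum of two when one has full domain.
- Resolvents of maximal monotone operators are everywhere defined and nonexpansive.
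- A monotone operator with full domain is locally bounded.
- A sequence that is Fejér monotone with respect to a nonempty set, and whose weak cluster points all lie in that set, converges weakly to a point of the set.

## 2. Algorithm and theorems

Write $p=(z,w_1,\dots,w_{n-1})$, with $\|p\|^2=\gamma\|z\|^2+\sum_{i<n}\|w_i\|^2$ for a fixed $\gamma>0$. Put $w_n=-\sum_{i<n}G_i^*w_i$, so that
$$\sum_{i=1}^n\langle G_iz,w_i\rangle=0.\tag{2}$$
The Kuhn–Tucker set $\mathcal S=\{p: w_i\in T_iG_iz\text{ for all }i\le n\}$ is nonempty. The $z$-component of each of its points solves (1).

A triple $t=(x,y,\varepsilon)$ is *admissible* for a maximal monotone operator $T$ if
$$\langle x-u,y-u^*\rangle+\varepsilon\ge0\qquad\text{for all }(u,u^*)\in\operatorname{gra}T.$$
Maximality forces $\varepsilon\ge0$, and forces $y\in Tx$ when $\varepsilon=0$.

Each block $i$ has a parameter $\lambda_i>0$, and we put $s_i(p)=G_iz+\lambda_iw_i$. For admissible triples $\mathbf t=(t_1,\dots,t_n)$ define
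$$e_i(t_i,p)^2=\lambda_i^{-1}\|x_i+\lambda_iy_i-s_i(p)\|^2+2\varepsilon_i,\qquad e(\mathbf t,p)^2=\sum_ie_i(t_i,p)^2,$$
$$R(\mathbf t,p)^2=\sum_i\big(\lambda_i^{-1}\|G_iz-x_i\|^2+\lambda_i\|y_i-w_i\|^2\big),$$
$$\varphi_{\mathbf t}(p)=\sum_i\big(\langle G_iz-x_i,y_i-w_i\rangle-\varepsilon_i\big)=\tfrac12\big(R(\mathbf t,p)^2-e(\mathbf t,p)^2\big).$$
We call $e_i$ the *error* of the triple. By (2), $\varphi_{\mathbf t}$ is affine, with gradient
$$\nabla\varphi_{\mathbf t}=\Big(\gamma^{-1}\sum_iG_i^*y_i,\ x_1-G_1x_n,\ \dots,\ x_{n-1}-G_{n-1}x_n\Big).$$

### The two steps

Each block has one of two types. Its step maps a triple $t$ and a vector $s=s_i(p)$ to a new triple $t^+$. We omit the index $i$.

**Type F (the step of [1]).** Here $T=A+B$, with $B$ single-valued, $\alpha\in(0,1]$, $\rho>0$ and $\lambda=\rho/\alpha$. We require that
$$K=(1-\alpha)I-\rho B\quad\text{be $q$-Lipschitz for some }q<1.\tag{3}$$
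The step is
$$u=Kx+\alpha s,\qquad x^+=J_{\rho A}u,\qquad y^+=\rho^{-1}(u-x^+)+Bx^+,\qquad\varepsilon^+=0.$$
Since $Bx$ is stored, the only new evaluation is $Bx^+$.

Condition (3) holds in each of the following cases:
$$\begin{aligned}&B\text{ is $1/L$-cocoercive and }\rho L<2-\alpha;\\&B\text{ is monotone and $L$-Lipschitz, and }\rho L<\sqrt{\alpha(2-\alpha)}.\end{aligned}\tag{4}$$
In the first case $B-\frac L2I$ is $\frac L2$-Lipschitz, so we may take
$$q=|1-\alpha-\rho L/2|+\rho L/2=\max\{1-\alpha,\ \rho L-1+\alpha\}.$$
In the second case, expanding the square gives $q^2=(1-\alpha)^2+\rho^2L^2$.

**Type U (the new universal step).** Here $T$ is any maximal monotone operator with full domain, and $\lambda>0$ is arbitrary. Put $\xi=s-\lambda y$ and obtain any one element $b\in T\xi$. With $e$ the error of $t$ at $s$, set
$$\theta=\frac{e^2}{e^2+2\lambda\|b-y\|^2}\qquad(\theta=0\text{ if }e=0),$$
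$$x^+=x+\theta(\xi-x),\qquad y^+=y+\theta(b-y),\qquad \varepsilon^+=(1-\theta)\big(\varepsilon+\theta\langle\xi-x,b-y\rangle\big).$$

### The algorithm

Choose $\sigma\in(0,1]$, a point $p^1$, and triples $t_i^0=(x_i^0,y_i^0,0)$ with $y_i^0\in T_ix_i^0$. Iteration $k\ge1$ has a set $I_k$ of active blocks and indices $d(i,k)\in\{1,\dots,k\}$ for $i\in I_k$.

1. For $i\in I_k$, apply one step to $t_i^{k-1}$ with $s=s_i(p^{d(i,k)})$. Accept the result as $t_i^k$ if its error at $p^k$ is at most $e_i(t_i^{k-1},p^k)$. Rejected and inactive blocks keep $t_i^k=t_i^{k-1}$.
2. Put $e_k=e(\mathbf t^k,p^k)$, $R_k=R(\mathbf t^k,p^k)$ and $\varphi_k=\varphi_{\mathbf t^k}$. Set
$$p^{k+1}=p^k-\tau_k\nabla\varphi_k,\qquad \tau_k=\begin{cases}\varphi_k(p^k)/\|\nabla\varphi_k\|^2&\text{if }e_k<\sigma R_k,\\0&\text{otherwise.}\end{cases}$$

We call iteration $k$ a *move* if $e_k<\sigma R_k$.

Suppose that $\sigma=1$, all blocks have type F and are always active, and $d(i,k)=k$. Then Lemma 6 below shows that nothing is rejected, and the algorithm is exactly the fixed-stepsize method of [1]. The first iteration of [1] supplies our initial triples. We omit its early stop at $\nabla\varphi_k=0$, which returns an exact solution.

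A schedule is *fair* if each block $i$ is active infinitely often and $d(i,k)\to\infty$ along its activations. A fair schedule divides into *rounds* $[k_\ell,k_{\ell+1})$. Here $k_0=1$, and $k_{\ell+1}$ is the least integer such that every block has an activation $k\in[k_\ell,k_{\ell+1})$ with $d(i,k)\ge k_\ell$.

In a synchronous run each round is one iteration. Bounded delays and bounded activation gaps give rounds of bounded length.

### Results

**Theorem 1.** *Let every block have type F or U, and let the schedule be fair. Assume one of the following:*

- **(A)** $\sigma<1$.
- **(B)** *$\sigma=1$, the rounds have bounded length, and each type U operator is bounded on bounded sets.*

*Then $e_k\to0$, $R_k\to0$, and $p^k$ converges weakly to some $\bar p\in\mathcal S$. Moreover, $x_i^k\rightharpoonup G_i\bar z$ and $y_i^k\rightharpoonup\bar w_i$ for all $i\le n$.*

The condition on the operators in (B) is automatic in finite dimensions.

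**Corollary 2.** *Let the $B_i$ in (1) be arbitrary maximal monotone operators with full domain. Treat $A_i$ as a type F block, with zero forward part and $\alpha=1$. Treat $B_i$ as a separate type U block with the same $G_i$. Then, for any positive block parameters, any $\sigma\in(0,1)$ and any fair schedule, $z^k$ converges weakly to a solution of (1).*

This is Theorem 1(A) for the resulting $2n$ blocks. Activating both blocks of a term costs one resolvent of $A_i$ and one element of $B_i$. No property of $B_i$, and no bound on $\|G_i\|$, has to be known.

**Theorem 3 (exact ranges).** *Fix $\alpha\in(0,1]$ and $\rho,L>0$, and consider the method of [1] with these parameters. The weak convergence conclusions of Theorem 1 hold for all starting points and all solvable problems*

- *with $1/L$-cocoercive $B_i$ if and only if $\rho L<2-\alpha$;*
- *with monotone $L$-Lipschitz $B_i$ if and only if $\rho L<\sqrt{\alpha(2-\alpha)}$.*

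The rates require some further notation. For $\nu\in[0,1]$, call $T$ *$\nu$-regular* if on each bounded set there is a constant $L$ such that
$$\|b-b'\|\le L\|u-u'\|^\nu\qquad(b\in Tu,\ b'\in Tu').$$
For $\nu=0$ the right side is $L$, so this just says that $T$ is bounded on bounded sets.

Let $\mathbf t^*(p)$ consist of the exact resolvent triples $(x_i^*,y_i^*,0)$, where $x_i^*=J_{\lambda_iT_i}s_i(p)$ and $x_i^*+\lambda_iy_i^*=s_i(p)$. The *residual* $r(p)=R(\mathbf t^*(p),p)$ vanishes exactly on $\mathcal S$.

The *defect* of $\mathbf t$ is
$$\operatorname{def}(\mathbf t)=\|\nabla\varphi_{\mathbf t}\|+\sum_i\varepsilon_i.$$
If it vanishes, then $(x_n,y_1,\dots,y_{n-1})\in\mathcal S$.

Finally, define $\tilde{\mathbf t}^\ell$ by averaging the coordinates $(x_i^k,\ y_i^k,\ \varepsilon_i^k+\langle x_i^k,y_i^k\rangle)$ over $1\le k<k_\ell$, with weights $\tau_k$. If all weights vanish, use $\mathbf t^{k_\ell-1}$ instead. Both the admissibility inequality and $\varphi_{\mathbf t}$ are affine in these coordinates. Hence $\tilde{\mathbf t}^\ell$ is admissible, and its function $\varphi$ is the weighted average of the $\varphi_k$.

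**Theorem 4 (rates).** *In Theorem 1, suppose that all type U operators are $\nu$-regular. Let $\mu_\ell$ be the maximum of $e_k+R_k+r(p^k)$ over round $\ell$.*

1. *If (A) holds or $\nu=1$, then $\sum_\ell\mu_\ell^{4-2\nu}\le C$. In particular, $\min_{j\le\ell}\mu_j=o(\ell^{-1/(4-2\nu)})$.*
2. *If $\nu=1$, then $\min\{\operatorname{def}(\tilde{\mathbf t}^\ell),\operatorname{def}(\mathbf t^{k_\ell-1})\}\le C/\ell$ for all $\ell\ge1$.*
3. *If $\nu=1$ and $\operatorname{dist}(p^k,\mathcal S)\le C_0\,r(p^k)$ for all $k$, then there is $\beta<1$ such that $\|p^k-\bar p\|\le C\beta^\ell$ for all $k\ge k_\ell$.*

*Under (A), the constants $C$ and $\beta$ do not depend on the schedule.*

The algorithm does not use $\nu$. If all blocks have type F, the theorem applies with $\nu=1$.

## 3. The projection step

Using (2), choose $\kappa>0$ such that for all $p$,
$$\sum_i\lambda_i^{-1}\|s_i(p)\|^2=\sum_i\big(\lambda_i^{-1}\|G_iz\|^2+\lambda_i\|w_i\|^2\big)\le\kappa^2\|p\|^2.\tag{5}$$

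**Lemma 5.** *For admissible $\mathbf t$ and any $p$:*

1. *$\varphi_{\mathbf t}\le0$ on $\mathcal S$, and $\|\nabla\varphi_{\mathbf t}\|\le\kappa R(\mathbf t,p)$.*
2. *The functions $e_i$, $e$ and $R$ are $\kappa$-Lipschitz in $p$.*
3. *$\lambda_i^{-1}\|x_i-x_i^*\|^2+\lambda_i\|y_i-y_i^*\|^2\le e_i(t_i,p)^2$, where the stars refer to $\mathbf t^*(p)$.*
4. *$|R(\mathbf t,p)-r(p)|\le e(\mathbf t,p)$, and $r$ is $2\kappa$-Lipschitz.*

*Proof.* Admissibility gives $\varphi_{\mathbf t}\le0$ on $\mathcal S$. The derivative of $\varphi_{\mathbf t}$ at $p$ in direction $p'$ is
$$\sum_i\big(\langle G_iz',y_i-w_i\rangle-\langle G_iz-x_i,w_i'\rangle\big)\le\kappa R(\mathbf t,p)\|p'\|,$$
by Cauchy–Schwarz and (5). This proves part 1. Part 2 follows from (5) and the triangle inequality.

For part 3, substitute $s_i(p)=x_i^*+\lambda_iy_i^*$. The right side minus the left side equals $2(\langle x_i-x_i^*,y_i-y_i^*\rangle+\varepsilon_i)\ge0$.

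Part 3 and the triangle inequality give the first claim of part 4. Since $e(\mathbf t^*(p),p)=0$, it follows that
$$r(p')\le R(\mathbf t^*(p),p')+e(\mathbf t^*(p),p')\le r(p)+2\kappa\|p-p'\|.\qquad\square$$

Section 4 shows that both steps preserve admissibility. At a move we have $\varphi_k(p^k)>0$, while $\varphi_k\le0$ on $\mathcal S$. So $\nabla\varphi_k\ne0$, and the algorithm is well defined.

Let $\delta_k=\|p^{k+1}-p^k\|$ and $D=\operatorname{dist}(p^1,\mathcal S)$. Since $\tau_k\varphi_k(p^k)=\delta_k^2$, every $p$ satisfies
$$\|p^{k+1}-p\|^2=\|p^k-p\|^2-\delta_k^2+2\tau_k\varphi_k(p).\tag{6}$$
Thus $(p^k)$ is Fejér monotone with respect to $\mathcal S$, and
$$\sum_k\delta_k^2\le D^2,\qquad\|p^k-p^j\|\le2D.\tag{7}$$

At a move,
$$\delta_k=\frac{\varphi_k(p^k)}{\|\nabla\varphi_k\|}\ge\frac{R_k^2-e_k^2}{2\kappa R_k}\ge\frac{R_k-e_k}{2\kappa}.\tag{8}$$
At every other iteration $R_k\le e_k/\sigma$. Therefore, for all $k$,
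$$R_k\le e_k/\sigma+2\kappa\delta_k.\tag{9}$$

Put $\hat e_k=e(\mathbf t^{k-1},p^k)$. The acceptance rule and Lemma 5 give
$$e_k\le\hat e_k,\qquad\hat e_{k+1}\le e_k+\kappa\delta_k.\tag{10}$$
If $\sigma<1$, then (8) gives $e_k\le R_k\le2\kappa\delta_k/(1-\sigma)$ at a move. So, with $\Gamma=3\kappa/(1-\sigma)$,
$$\hat e_{k+1}\le\Gamma\delta_k\ \text{ at a move},\qquad\hat e_{k+1}\le\hat e_k\ \text{ otherwise}.\tag{11}$$

## 4. Each step reduces the error

In this section, $e$ and $e^+$ are the errors of one block before and after a step. Both are measured at the vector $s$ used in that step.

**Lemma 6.** *If $y\in Tx$ and $\varepsilon=0$, a type F step gives $y^+\in Tx^+$ and $e^+\le qe$.*

*Proof.* The inclusion follows from the definition of the resolvent. Write $y=a+Bx$ with $a\in Ax$, and put $g=x+\lambda y-s$ and $g^+=x^++\lambda y^+-s$. Direct substitution gives
$$(x+\rho a)-u=\alpha g,\qquad\alpha g^+=Kx-Kx^+.$$
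Since $x=J_{\rho A}(x+\rho a)$, the first identity yields $\|x-x^+\|\le\alpha\|g\|$. The second then yields $\|g^+\|\le q\|g\|$. $\square$

**Lemma 7.** *A type U step has the following properties.*

1. *It preserves admissibility, and $(e^+)^2\le(1-\theta/2)e^2$.*
2. *If it is repeated with a fixed $s$, the errors tend to zero.*
3. *If $T$ is bounded on bounded sets, then along any sequence of steps with bounded vectors $s$, the errors at $s=0$ stay bounded.*
4. *If $T$ is $\nu$-regular and $s$ and $e$ range over bounded sets, then $e^+\le e-ce^{3-2\nu}$ for some constant $c>0$.*

*Proof.* Replace $T$ by $\lambda T$ and $(x,y,\varepsilon)$ by $(x,\lambda y,\lambda\varepsilon)$. This multiplies $e^2$ by $\lambda$ and leaves $\theta$ unchanged, so we may assume $\lambda=1$. Put
$$m=e^2,\qquad g=x+y-s=x-\xi,\qquad v=b-y.$$
The choice of $\theta$ gives $\theta\|v\|^2\le m/2$.

*Part 1.* For $(u,u^*)\in\operatorname{gra}T$,
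$$\langle x^+-u,y^+-u^*\rangle+\varepsilon^+=(1-\theta)\big(\langle x-u,y-u^*\rangle+\varepsilon\big)+\theta\langle\xi-u,b-u^*\rangle\ge0.$$
Next, $g^+=(1-\theta)g+\theta v$ and $\varepsilon^+=(1-\theta)(\varepsilon-\theta\langle g,v\rangle)$. The terms containing $\langle g,v\rangle$ cancel in $m^+=\|g^+\|^2+2\varepsilon^+$, which is the reason for the choice of $\xi$. Hence
$$m^+=(1-\theta)^2\|g\|^2+2(1-\theta)\varepsilon+\theta^2\|v\|^2\le(1-\theta/2)m.$$

*An auxiliary inequality.* Suppose $T$ is bounded by $N$ on the closed ball of radius $\eta>0$ about $s$. Monotonicity between $\xi=s-y$ and $s+\eta b/\|b\|$ gives
$$\langle b,y\rangle+\eta\|b\|\le N(\|y\|+\eta).$$
This also holds when $b=0$. Expanding $\|y+\theta v\|^2$, we obtain
$$\tfrac12\|y^+\|^2\le\tfrac12\|y\|^2+\theta\big[N(\|y\|+\eta)-\eta\|b\|-\|y\|^2+m/4\big].\tag{12}$$

*Part 2.* Index the steps by $j$, and suppose that $m_j$ decreases to a positive limit. Part 1 gives $\sum_j\theta_j<\infty$. The formula for $\theta_j$ then forces $\|v_j\|\to\infty$.

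The sequence $(y_j)$ is bounded by Lemma 5(3), and local boundedness at $s$ provides $\eta$ and $N$ for (12). Summing (12) gives $\sum_j\theta_j\|b_j\|<\infty$. Hence $\sum_j\|y_{j+1}-y_j\|<\infty$, and $\xi_j=s-y_j$ converges in norm. By local boundedness at its limit, $(b_j)$ is bounded. This contradicts $\|v_j\|\to\infty$.

*Part 3.* Suppose $\|s\|\le Z$ at every step, where $Z>0$. Define
$$m_0=\|x+y\|^2+2\varepsilon,\qquad V=m_0+\tfrac12\|y\|^2.$$
Neither quantity depends on $s$. Since $m_0=m+2\langle s,x+y\rangle-\|s\|^2$, part 1 gives
$$m_0^+-m_0\le\theta\big[-m/2+2Z(\|b\|+\|y\|+\sqrt m)\big].$$
Add (12), with $\eta=2Z$ and with $N$ a bound for $T$ on the ball of radius $3Z$ about $0$. The terms in $\|b\|$ cancel, leaving
$$V^+-V\le\theta\big[-m/4+2Z\sqrt m-\|y\|^2+(N+2Z)\|y\|+2ZN\big].$$
By Young's inequality, the bracket is at most $C_1-m/8-\|y\|^2/2$. Since $V\le2m+2Z^2+\|y\|^2/2$, it is at most $C_2-V/16$. Here $C_1$ and $C_2$ depend only on $Z$ and $N$. Thus $V^+\le\max\{V,16C_2\}$, and $m_0$ stays bounded.

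*Part 4.* Let $(x^*,y^*)$ be the exact resolvent pair for $s$. Lemma 5(3) gives $\|\xi-x^*\|=\|y-y^*\|\le e$. Both $x^*$ and $\xi$ stay in a bounded set, so
$$\|v\|\le\|b-y^*\|+\|y^*-y\|\le Le^\nu+e\le Ce^\nu.$$
For $e>0$ this gives $\theta\ge4ce^{2-2\nu}$ for some $c>0$. Part 1 gives $e^+\le(1-\theta/4)e$, which proves the claim. $\square$

## 5. Proof of Theorem 1

Let $E_\ell=\hat e_{k_\ell}$, and let $\Delta_\ell$ be the largest $\delta_k$ in round $\ell$. By (7), $\sum_\ell\Delta_\ell^2\le D^2$. Below, $c$ and $C$ are positive constants that may change from line to line but do not depend on $k$ or $\ell$.

**Lemma 8.** *Assume (A) or (B), and let the type U operators be $\nu$-regular. Then $(E_\ell)$ is bounded, and*
$$E_{\ell+1}\le E_\ell-cE_\ell^{3-2\nu}+C\Delta_\ell,\tag{13}$$
$$e_k+R_k+r(p^k)+r(p^{k+1})\le C(E_\ell+\Delta_\ell)\quad\text{for $k$ in round }\ell.\tag{14}$$
*If (A) holds or $\nu=1$, then also*
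$$E_{\ell+1}^2\le E_\ell^2-cE_\ell^{4-2\nu}+C\Delta_\ell^2.\tag{15}$$
*Under (A), the bound and the constants do not depend on the schedule.*

*Proof.* We first find $\bar e$ with $e(\mathbf t^k,p^j)\le\bar e$ for all $j$ and $k$. Under (A), (7) and (11) allow
$$\bar e=\max\{\hat e_1,\Gamma D\}+2\kappa D.$$
Under (B), type U blocks are covered by Lemma 7(3) and (7). For a type F block, Lemma 6 and (7) give $e_i(t^+,p^1)\le q_ie_i(t,p^1)+4\kappa D$, so these errors are bounded too.

By Lemmas 6 and 7(4), every step therefore satisfies $e^+\le h(e)$, where $h(a)=a-ca^{3-2\nu}$. Decrease $c$ so that $h$ is nondecreasing on $[0,\bar e]$. It is then also nonnegative and 1-Lipschitz there.

Fix a round. Let $P$ be the sum of its $\delta_k$, and let $a_i$ be the error of block $i$ at its start. By the acceptance rule, the error of the stored triple at the current point grows only through moves. It grows by at most $\kappa P$ in total.

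Take an activation $k$ of block $i$ in this round with $d=d(i,k)\ge k_\ell$. Since $\|p^d-p^k\|\le P$, we have
$$e_i(t_i^{k-1},p^d)\le a_i+2\kappa P.$$
The new triple thus has error at most $h(a_i)+2\kappa P$ at $p^d$, and at most $h(a_i)+3\kappa P$ at $p^k$. The stored triple $t_i^k$ obeys the latter bound whether or not the new one is accepted. At the end of the round, the error of block $i$ is therefore at most $h(a_i)+4\kappa P$.

The power mean inequality gives
$$\sum_ih(a_i)^2\le\sum_ia_ih(a_i)\le E_\ell^2-\frac cnE_\ell^{4-2\nu}.$$
With $h_1(a)=a-\frac c{2n}a^{3-2\nu}$, we conclude that
$$E_{\ell+1}\le h_1(E_\ell)+4\sqrt n\,\kappa P.$$

Under (B) we have $P\le C\Delta_\ell$, which proves (13). If also $\nu=1$, squaring and applying Young's inequality gives (15).

Under (A), either the round has no move and $P=0$, or (11) gives $E_{\ell+1}\le\Gamma\Delta_\ell$. Hence
$$E_{\ell+1}\le\max\{h_1(E_\ell),\Gamma\Delta_\ell\}.$$
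This implies (13), and it implies (15) because $h_1(a)^2\le ah_1(a)$.

Finally, (10) and (11) give $e_k\le E_\ell+C\Delta_\ell$ throughout the round, in both cases. Now (14) follows from (9) and Lemma 5(4). $\square$

**Proof of Theorem 1.** We first show that $e_k\to0$.

Assume (A). If there are infinitely many moves, this follows from (10), (11) and $\delta_k\to0$. Otherwise $p^k$ is eventually equal to a fixed point $p$. By fairness, all sufficiently late steps use $s_i(p)$. These steps are all accepted, and each block takes infinitely many of them. Lemmas 6 and 7(2) give $e_k\to0$.

Assume (B). Lemma 8 applies with $\nu=0$. The function $h_1$ is continuous and nondecreasing on $[0,\bar e]$, and $\Delta_\ell\to0$. Hence $E^*=\limsup E_\ell$ satisfies $E^*\le h_1(E^*)$, which forces $E^*=0$. Then (14) gives $e_k\to0$.

In both cases, (9) gives $R_k\to0$. Therefore
$$\varepsilon_i^k\to0,\qquad x_i^k-G_iz^k\to0,\qquad y_i^k-w_i^k\to0.\tag{16}$$

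Take any $(u_i,u_i^*)\in\operatorname{gra}T_i$, and put
$$\psi(p)=\sum_i\langle G_iz-u_i,w_i-u_i^*\rangle.$$
Admissibility, (16) and the boundedness of $(p^k)$ give $\liminf\psi(p^k)\ge0$. By (2), $\psi$ is affine and continuous. Hence $\psi(\bar p)\ge0$ at every weak cluster point $\bar p$.

The graph points were arbitrary and $T_1\times\dots\times T_n$ is maximal monotone, so $\bar p\in\mathcal S$. Fejér monotonicity now gives weak convergence of $(p^k)$. The remaining claims follow from (16). $\square$

## 6. Proof of Theorem 3

Sufficiency follows from (4) and Theorem 1(B).

For necessity, take $n=1$, $H_0=\mathbb C\cong\mathbb R^2$, $A=0$, and $Bx=L\exp(\mathrm i\omega)x$ with $0\le\omega\le\pi/2$. This operator is monotone and $L$-Lipschitz, and it is $1/L$-cocoercive when $\omega=0$. The only solution is $0$. The method of [1] computes
$$x^k=\zeta x^{k-1}+\alpha z^k,\qquad\zeta=1-\alpha-\rho L\exp(\mathrm i\omega).$$
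It leaves $z^k$ unchanged whenever $\langle z^k-x^k,Bx^k\rangle\le0$.

Suppose that $\omega<\pi/2$ and $|\zeta|\ge1$. Put $x^\circ=\alpha/(1-\zeta)$, and start with
$$z^1=1,\qquad|x^0-x^\circ|>|x^\circ|+1/\cos\omega.$$
As long as $z$ equals $1$, we have $x^k-x^\circ=\zeta^k(x^0-x^\circ)$. Hence $|x^k|>1/\cos\omega$, and
$$\langle1-x^k,Bx^k\rangle\le L|x^k|-L\cos\omega\,|x^k|^2<0.$$
By induction, $z^k=1$ for all $k$, and this is not a solution.

If $\rho L\ge2-\alpha$, this construction works with $\omega=0$. If $\rho^2L^2>\alpha(2-\alpha)$, it works for $\omega$ close to $\pi/2$, because $|\zeta|^2\to(1-\alpha)^2+\rho^2L^2>1$.

In the remaining case $\rho^2L^2=\alpha(2-\alpha)$, take $\omega=\pi/2$, $z^1=0$ and $x^0=1$. Then $z^k=0$ and $|x^k|=|\zeta|^k=1$ for all $k$, so the conclusion $x^k\to0$ fails.

In all these examples $Bx^k\neq0$, so the early stop of [1] is never triggered. $\square$

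## 7. Proof of Theorem 4

**Part 1.** Summing (15) bounds $\sum_\ell E_\ell^{4-2\nu}$. Also $\Delta_\ell^{4-2\nu}\le C\Delta_\ell^2$. Now use (14).

**Part 2.** Let $\Lambda_\ell=\sum_{k<k_\ell}\tau_k$. We show that the average is accurate when $\Lambda_\ell$ is large, and that the last triple is accurate when $\Lambda_\ell$ is small.

Suppose $\Lambda_\ell>0$, and let $\tilde\varphi$ be the affine function of $\tilde{\mathbf t}^\ell$. Then
$$\nabla\tilde\varphi=\frac{p^1-p^{k_\ell}}{\Lambda_\ell},\qquad-\tilde\varphi(p)\le\frac{\|p^1-p\|^2}{2\Lambda_\ell}\quad\text{for all }p,$$
where the inequality comes from summing (6). At $p=(\tilde x_n,\tilde y_1,\dots,\tilde y_{n-1})$ we have $-\tilde\varphi(p)=\sum_i\tilde\varepsilon_i$. This point is bounded uniformly in $\ell$, because $(p^k)$ and $(R_k)$ are bounded. Hence
$$\operatorname{def}(\tilde{\mathbf t}^\ell)\le C/\Lambda_\ell.\tag{17}$$

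Next put $W_\ell=E_\ell+\eta\,r(p^{k_\ell})$. For a sufficiently small $\eta\in(0,1]$, (13) and (14) give some $\beta\in(0,1)$ with
$$W_{\ell+1}\le\beta W_\ell+C\Delta_\ell.$$

Let $V_k=\hat e_k+r(p^k)$. Lemma 5 and (10) give
$$\delta_k\le\kappa\tau_kR_k\le\kappa\tau_kV_k,\qquad V_{k+1}\le V_k+3\kappa\delta_k\le\exp(3\kappa^2\tau_k)V_k.$$
With $\Theta=\Lambda_{\ell+1}-\Lambda_\ell$, it follows that $\Delta_\ell\le\kappa\Theta\exp(3\kappa^2\Theta)W_\ell/\eta$. Therefore $W_{\ell+1}\le\beta\exp(C\Theta)W_\ell$, and
$$W_\ell\le\beta^\ell\exp(C\Lambda_\ell)W_0.$$

So either $\Lambda_\ell\ge c\ell$ or $W_\ell\le\beta^{\ell/2}W_0$. In the first case, use (17). In the second,
$$\operatorname{def}(\mathbf t^{k_\ell-1})\le\kappa\big(r(p^{k_\ell})+E_\ell\big)+E_\ell^2/2\le CW_\ell\le C/\ell.$$

**Part 3.** Put $Y_\ell=\operatorname{dist}(p^{k_\ell},\mathcal S)^2+\eta E_\ell^2$. By (6), the first term decreases by at least $\Delta_\ell^2$ in round $\ell$. For small $\eta>0$, (15) then gives
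$$Y_{\ell+1}\le Y_\ell-c(E_\ell^2+\Delta_\ell^2).$$
The assumed error bound and (14) give $Y_\ell\le C(E_\ell^2+\Delta_\ell^2)$. So $Y_\ell$ decreases geometrically. Fejér monotonicity and weak lower semicontinuity of the norm give
$$\|p^k-\bar p\|\le2\operatorname{dist}(p^{k_\ell},\mathcal S)\qquad(k\ge k_\ell),$$
which completes the proof. $\square$

## 8. Two extensions and the limits of the results

**Strong convergence.** Following Haugazeau (see [22]), at each move let $p^{k+1}$ be the projection of $p^1$ onto
$$\{p:\varphi_k(p)\le0,\ \langle p-p^k,p^1-p^k\rangle\le0\}.$$
By induction this set contains $\mathcal S$. Hence
$$\|p^k-p^1\|^2+\delta_k^2\le\|p^{k+1}-p^1\|^2\le D^2.$$
At a move we also have $\delta_k\ge\varphi_k(p^k)/\|\nabla\varphi_k\|$. So (7) and the inequalities (8)–(11) remain valid, and the proof of Theorem 1 again places every weak cluster point in $\mathcal S$.

The set $\mathcal S$ is closed and convex, being the intersection of the sets $\{\psi\ge0\}$ from that proof. Since $\|p^k-p^1\|\le D$, the sequence converges in norm to the projection of $p^1$ onto $\mathcal S$.

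**Forward operators on a convex set.** Theorem 1(A) also allows maximal monotone blocks $T=N_X+B$. Here $X$ is closed and convex, $N_X$ is its normal cone, and $B:X\to H_i$ is monotone and bounded on bounded sets. Before each type U step, put
$$\xi=P_X(s-\lambda y),\qquad a=(s-\xi)/\lambda-y\in N_X\xi,$$
and replace the triple by $(x,\ y+a,\ \varepsilon+\langle a,\xi-x\rangle)$.

This preserves admissibility, because $\langle a,\xi-u\rangle\ge0$ for all $u\in X$. It also lowers $e^2$ by $\lambda\|a\|^2$. The query point is now $\xi\in X$, and we take $b=B\xi$.

For fixed $s$, Lemma 5(3) bounds $y$ and $\xi$, and hence $b$. So $\theta\ge ce^2$, and the errors tend to zero. Parts 1 and 2 of Lemma 7 therefore hold, and case (A) uses no other part.

**Limits.** Theorem 3 is exact for the fixed-stepsize method of [1]. It says nothing about methods that use other separating hyperplanes, such as [4]. We do not reanalyze the backtracking rule of [1]; the type U step replaces it when constants are unknown. The pointwise rates in Theorem 4 are not claimed to be optimal: in the synchronous Lipschitz case, anchored methods such as [23] reach an $O(1/k)$ residual.

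## References

1. P. R. Johnstone, J. Eckstein, *Single-forward-step projective splitting: exploiting cocoercivity*, arXiv:1902.09025.
2. P. L. Combettes, J. Eckstein, *Asynchronous block-iterative primal-dual decomposition methods for monotone inclusions*, Math. Program. 168 (2018).
3. P. R. Johnstone, J. Eckstein, *Projective splitting with forward steps*, arXiv:1803.07043.
4. M. N. Bùi, P. L. Combettes, *Multivariate monotone inclusions in saddle form*, arXiv:2002.06135.
5. J. I. Madariaga, *Inexact asynchronous block-iterative primal-dual decomposition algorithm for monotone inclusions*, arXiv:2612.12008.
6. P. R. Johnstone, J. Eckstein, *Convergence rates for projective splitting*, arXiv:1806.03920.
7. M. Pentón Machado, *On the complexity of the projective splitting and Spingarn's methods for the sum of two maximal monotone operators*, arXiv:1707.08655.
8. Y. Malitsky, M. K. Tam, *A forward-backward splitting method for monotone inclusions without cocoercivity*, SIAM J. Optim. 30 (2020).
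9. Y. Shehu, *The sharp step-size constant for one-call reflection splittings on monotone inclusions*, arXiv:2609.18373.
10. Y. Malitsky, *Golden ratio algorithms for variational inequalities*, arXiv:1803.08832.
11. H. Ou, A. Themelis, P. Latafat, *An adaptive linesearch-free method for monotone variational inequalities under local Lipschitz continuity*, arXiv:2609.15936.
12. P. Tseng, *A modified forward-backward splitting method for maximal monotone mappings*, SIAM J. Control Optim. 38 (2000).
13. P. R. Johnstone, J. Eckstein, *Projective splitting with forward steps only requires continuity*, arXiv:1809.07180.
14. F. Muñoz García, F. Roldán, *Forward-reflected-backward algorithm with linesearch*, arXiv:2607.20113.
15. F. Atenas, L. Briceño-Arias, P. Guerrero, F. Roldán, *Primal-dual line search for splitting algorithms beyond Lipschitz continuity*, arXiv:2611.37894.
16. R. S. Burachik, C. Sagastizábal, B. F. Svaiter, *ε-enlargements of maximal monotone operators: theory and applications* (1999); *Bundle methods for maximal monotone operators* (1999).
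17. L. Nagesseur, *A bundle method using two polyhedral approximations of the ε-enlargement of a maximal monotone operator*, arXiv:1305.5810.
18. R. E. Bruck, *A strongly convergent iterative solution of 0 ∈ U(x) for a maximal monotone operator U in Hilbert space*, J. Math. Anal. Appl. 48 (1974); O. Nevanlinna, *Global iteration schemes for monotone operators*, Nonlinear Anal. 3 (1979).
19. M. V. Solodov, B. F. Svaiter, *Error bounds for proximal point subproblems and associated inexact proximal point algorithms*, Math. Program. 88 (2000); *A unified framework for some inexact proximal point algorithms*, Numer. Funct. Anal. Optim. 22 (2001).
20. M. M. Alves, J. E. Navarro Caballero, R. T. Marcavillaca, *An inexact inertial projective splitting algorithm with strong convergence*, arXiv:2507.05382.
21. R. D. C. Monteiro, B. F. Svaiter, *On the complexity of the hybrid proximal extragradient method for the iterates and the ergodic mean*, SIAM J. Optim. 20 (2010).
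22. H. H. Bauschke, P. L. Combettes, *Convex Analysis and Monotone Operator Theory in Hilbert Spaces*, 2nd ed., Springer, 2017.
23. D. Sun, L. Zhang, W. Zhao, *Convergence analysis of the restarted moving-anchored extra-gradient method in the absence of local Lipschitz continuity*, arXiv:2607.07585.
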